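\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\OPT}{OPT}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}

\title{Sharp Weighted $k$-Server Bounds via Critical Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the weighted $k$-server problem on a uniform metric, each server has its own cost per
move. Bansal, Eli\'a\v{s} and Koumoutsos proved that the deterministic competitive ratio is
doubly exponential in $k$, and the known bounds place it between $1.044^{2^k}$ and
$2.56^{2^k}$. We determine it up to a factor $1+o(1)$. The ratio is
$(c+o(1))\,2^k\gamma^{2^k}$, where $\gamma=1.1390\ldots$ and $c=1.896\ldots$ are explicit
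constants.

Both bounds come from a connection with $\tau$-critical hypergraphs. The same connection gives
nearly matching bounds when the servers form $d$ weight classes of arbitrary sizes. For fixed
$d\ge2$ the worst case is $2^{(1+o(1))(k/(d-1))^{d-1}}$.
\end{abstract}

\tableofcontents

\section{Introduction}

In the $k$-server problem, requests arrive one by one in a metric space, and an online
algorithm must bring one of its $k$ servers to each of them. The deterministic competitive
ratio is at least $k$ \cite{MMS90} and at most $2k-1$ \cite{KP95}, and a recent preprint shows
that it equals $k$ \cite{CKZ26}. When the servers have different costs the ratio is far
larger, even if all distances are equal.

\paragraph{Weighted $k$-server.}
We study the problem of Fiat and Ricklin \cite{FR94}: the metric is uniform, and a move of
server $s_i$ costs $w_i$. Let $r_k$ be the supremum, over all weights, of the best competitive
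ratio of a deterministic algorithm. Let $r(k_1,\dots,k_d)$ be the same supremum when there are
$k_i$ servers of weight $w_i$, where $w_1\le\dots\le w_d$ and $k=k_1+\dots+k_d$.

\paragraph{Previous Bounds.}
Fiat and Ricklin gave a doubly exponential upper bound on $r_k$. Chiplunkar and Vishwanathan
\cite{ChV13} found a randomized algorithm with ratio below $1.6^{2^k}$ against adaptive online
adversaries, which gives $r_k\le2.56^{2^k}$ by \cite{BBKTW94}. The lower bound $(k+1)!-1$
\cite{FR94,ChV13} is exact for $k=2$ \cite{CS04}. The work closest to ours is that of Bansal,
Eli\'a\v{s} and Koumoutsos \cite{BEK17}, whose main theorem is
$r_k=\Omega(2^{2^{k-4}})$; note that $2^{1/16}=1.044\ldots$. For a fixed number $d$ of weights
they proved the upper bound $2^{O(k^{d+3})}$. For $d=2$ the bound $k^{O(k)}$ is in \cite{FR94}.

\subsection{Our Results}

\paragraph{Arbitrary Weights.}
Let $n_0=1$ and
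\[
 n_i=\Big\lfloor\frac{(n_{i-1}+2)^2}{4}\Big\rfloor,\qquad
 m_i=\Big\lceil\frac{n_{i-1}}2\Big\rceil+1,\qquad
 \Pi_k=5\prod_{i=3}^k m_i .
\]
Thus $n_1,n_2,\ldots=2,4,9,30,256,16641,\ldots$. Up to a shift of the index, this is the
sequence used in \cite{BEK17}.

\begin{theorem}\label{thm:main}
As $k\to\infty$,
\[ r_k=(\ee+o(1))\,\Pi_k=(c+o(1))\,2^k\gamma^{2^k}, \]
where $\gamma=\lim_k n_k^{1/2^k}=1.1390\ldots$ and
$c=\frac{5\ee}{4}\prod_{i\ge2}\frac{n_i}{2\lfloor n_i/2\rfloor+2}=1.896\ldots$.
\end{theorem}

The argument of \cite{BEK17}, evaluated exactly, gives $n_{k-1}/2$, which is roughly the square
root of the true ratio. Our lower bound is also explicit for small $k$. It gives $r_3\ge24$ and
$r_4\ge179$, so the formula $(k+1)!-1$ already fails for three servers.

\paragraph{Weight Classes.}
A \emph{cover} of a family of sets is a set that meets every member. A finite family is
\emph{$b$-critical} if it has no cover of size at most $b$, but each proper subfamily has one.
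These are the $\tau$-critical hypergraphs with $\tau=b+1$. Let $V(a,b)$ be the largest size of
the union of a $b$-critical family of sets of size at most $a$.

\begin{theorem}\label{thm:classes}
Let $d\ge2$, $N_1=k_1+1$ and $N_i=V(N_{i-1},k_i)$ for $2\le i\le d$. Then
\[ N_d/2\ \le\ r(k_1,\dots,k_d)\ \le\ N_d\,(k\log N_d)^{O(d)}. \]
\end{theorem}

\begin{corollary}\label{cor:classes}
We have $r(k_1,k_2)=\binom{k}{k_1}k^{\pm O(1)}$. For every fixed $d\ge2$, the maximum of
$r(k_1,\dots,k_d)$ subject to $k_1+\dots+k_d=k$ is $2^{(1+o(1))(k/(d-1))^{d-1}}$.
\end{corollary}

\subsection{Related Work}

Randomization helps greatly on uniform metrics. Against an oblivious adversary the ratio is
$\Omega(2^k)$ \cite{AC21}, and the upper bound $\exp(O(k^2))$ of Bijoy, Mondal and Chiplunkar
\cite{BMC25} was recently lowered to $20^k$ by Hwang \cite{Hwa26}. On general metrics the
deterministic ratio is a tower function of $k$, by Celli et al.\ \cite{CCC26}; see also
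\cite{MZ26}.

We use several earlier ideas. The families in our lower bound extend the ``mask'' construction
of \cite{BEK17}, and our adversary is built from nested strategies like theirs. The accounting
with work functions is that of uniform task systems \cite{BLS92}. Our algorithms are recursive
and send a heavy server to the points that were in demand at the level below, as in
\cite{FR94,BEKN18,BMC25}. The order of $\tau$-critical hypergraphs has been studied since
Erd\H{o}s and Gallai \cite{EG61}; see \cite{GLT82,Tuz85}.

\subsection{Notation and Preliminaries}

The space $U$ is countably infinite. This loses nothing: the lower bounds use finitely many
points, and the lazy version of an algorithm moves only to requested points. Competitive ratios
allow an additive constant. Logarithms are binary, $S+p$ means $S\cup\{p\}$, and
$x^+=\max(x,0)$. The servers of weight $w_i$ form \emph{level} $i$.

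For a request sequence $\sigma$ and $S\subseteq U$, let $\OPT_i(\sigma,S)$ be the least cost of
serving the requests of $\sigma$ outside $S$ with the servers of levels $1,\dots,i$, from a
freely chosen initial configuration. We think of $S$ as the points held by heavier servers.
This quantity is superadditive under concatenation, and deleting requests does not increase it.
A solution either moves a server of level $i$ and pays at least $w_i$, or keeps these servers on
a set $B$ and pays at least $\OPT_{i-1}(\sigma,S\cup B)$.

We have $m_i\ge n_{i-1}/2$ and $n_i/4\ge(n_{i-1}/4)^2$, and both inequalities are tight up to a
factor $1+O(1/n_{i-1})$. Hence $n_i\sim4\gamma^{2^i}$. Also
$n_i=m_i(\lfloor n_{i-1}/2\rfloor+1)$, so that
\[ \frac{\Pi_k}{2^kn_k}=\frac5{16}\prod_{i=2}^{k-1}\frac{n_i}{2\lfloor n_i/2\rfloor+2}. \]
This shows that the two expressions in Theorem~\ref{thm:main} agree, and that
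$\Pi_i=\Theta(2^in_i)$.

\section{Overview}

\paragraph{The Combinatorial Problem.}
Call $W$ a witness for a stretch of requests if the light servers must pay on that stretch
unless a heavier server stands in $W$. Suppose that the next level has $b$ servers. They can
avoid all payment only by covering all the witnesses. So the union of a $b$-critical family of
witnesses is a witness for the next level. This explains the recursion $N_i=V(N_{i-1},k_i)$,
which gives $N_i=n_i$ when all classes have size one.

\paragraph{Lower Bound.}
Conversely, a $1$-critical family with $m$ members lets the adversary simulate a task system
with $m$ states. This turns a ratio $\rho$ into $m(\rho+1)-1$. Taking $m=m_i$ at every level
gives the right order of magnitude. Two refinements give the right constant. At level $2$, a
four-cycle is better than the critical family of two disjoint edges, and yields the factor $5$.
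At the last few levels it pays to trade smaller witnesses for more states, and this yields the
factor $\ee$.

\paragraph{Upper Bounds.}
Our algorithms produce fractional witnesses $y$, and we keep the online cost below
$\beta(A-|y|)$ times the certified offline cost. A simple algorithm raises this inequality by
one level, with almost the same $\beta$ and with $A$ replaced by about $A^2/4$. Its errors are
squared at every later level, so we can use it only when $A$ is much larger than $2^k$. Below
that point we must keep $|y|\le n_i$ exactly. We do this with a stability argument: either we
find a witness that is well below the extremal size and pays for all our effort, or the input
is close to an extremal family and we can serve it almost optimally.

\section{Critical Families}\label{sec:critical}

We use the skew version of the set-pair inequality of Bollob\'as \cite{Bol65}.

\begin{theorem}[\cite{Fra82,Kal84}]\label{thm:skew}
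Let $E_1,\dots,E_m$ have size at most $a$ and let $B_1,\dots,B_m$ have size at most $b$. If
$E_j\cap B_j=\emptyset$ for all $j$, and $E_j\cap B_{j'}\ne\emptyset$ for all $j<j'$, then
$m\le\binom{a+b}{b}$.
\end{theorem}

In a $b$-critical family $E_1,\dots,E_m$, each $E_j$ has a \emph{partner} $B_j$: a subset of
the union, of size at most $b$, that meets all the other members and hence misses $E_j$. If the
family attains $V(a,b)$, then all members have size exactly $a$. Otherwise we could add a new
point to one member and keep the family critical.

\paragraph{Mask families.}
Let $0\le q<a$ and take a set $M$ of $a-q+b$ points. Extend each $(a-q)$-subset of $M$ by $q$
private points. The resulting family is $b$-critical. Indeed, the complement in $M$ of a member
covers the others. On the other hand, $j\le b$ points of $M$ miss $\binom{a-q+b-j}{b-j}>b-j$
members, and a private point meets only one. For $b=1$ we get, for every $2\le m\le a+1$, a
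family of $m$ sets of size $a$ whose union has $m(a-m+2)$ points.

Part (i) of the next lemma is classical, and (ii) and (iii) are simple forms of estimates in
\cite{GLT82,Tuz85}. We include the proof.

\begin{lemma}\label{lem:V}
For $a\ge2$ and $b\ge1$:
\begin{enumerate}[(i)]
\item $V(a,1)=\max_m m(a-m+2)=\lfloor(a+2)^2/4\rfloor$;
\item $V(a,2)\le(a^2+a+3)^2/(4a+4)$;
\item $\frac a{8b}\binom{a+b}b\le V(a,b)\le a\binom{a+b}b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_1,\dots,E_m$ be $b$-critical with union $P$. Theorem~\ref{thm:skew} gives
$m\le\binom{a+b}b$, and so the upper bound in (iii). Applied to the pairs
$(E_j,B_j\setminus\{u\})$ with $u\in B_j$, it shows that each point $u$ lies in at most
$D=\binom{a+b-1}{b-1}$ partners. Let $\deg u$ count the members containing $u$. Then
\[ am-|P|\ \ge\ \sum_{u\in P}(\deg u-1)\ \ge\ \frac1D\sum_j\sum_{u\in B_j}(\deg u-1)
   \ \ge\ \frac{m(m-1-b)}D . \]
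Maximizing over $m$ gives the upper bounds in (i) and (ii), where $D=1$ and $D=a+1$.

Mask families give the lower bound in (i), and also $V(a,b)\ge q\binom{a-q+b}b$. If $a\ge2b$,
take $q=\lfloor a/(2b)\rfloor\ge a/(4b)$ and use
$\binom{a-q+b}b\ge(1-q/a)^b\binom{a+b}b\ge\frac12\binom{a+b}b$. If $a<2b$, take $q=1$ and use
$\binom{a-1+b}b=\frac a{a+b}\binom{a+b}b$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes} from Theorem~\ref{thm:classes}]
By (iii), $N_2=\binom k{k_1}k^{\pm O(1)}$, which gives the first claim. Also
$N_i+1\le(N_{i-1}+1)^{k_i+1}$, so
$\log N_d\le(k_1+k_2+O(\log k))\prod_{i\ge3}(k_i+1)$. The upper bound follows from the AM--GM
inequality. For the lower bound take $k_1\sim k_2\sim k/(2d-2)$ and $k_i\sim k/(d-1)$ for
$i\ge3$. Then $\log N_2\sim k/(d-1)$, and (iii) gives $\log N_i\ge(1-o(1))k_i\log N_{i-1}$.
\end{proof}

\section{Online Lower Bound}\label{sec:lb}

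We may assume that the algorithm is lazy. The adversary always requests an unoccupied point, so
each request causes exactly one move.

\subsection{Strategies}

A \emph{strategy} of level $i$ on a set $P$ starts when no server above level $i$ is in $P$. It
requests unoccupied points of $P$ until such a server moves.

\begin{definition}
The pair $(N,\rho)$ is \emph{achievable} at level $i$ if for every $\eps>0$ there are weights
$w_1<\dots<w_i$, a constant $D$, and on every $N$-point set $P$ a strategy with the following
property. If $\sigma$ is a prefix of its requests, and $C$ is the online cost on $\sigma$ at
levels $1,\dots,i$, then
\[ \text{\rm(a)}\ \ \OPT_i(\sigma,\emptyset)\le(1/\rho+\eps)C+D,\qquad
   \text{\rm(b)}\ \ \OPT_i(\sigma,\{q\})\le\eps C+D\ \text{ for all }q\in P. \]
\end{definition}

At the top level the strategy never ends, so (a) shows that the supremum of the competitive
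ratio over the weights is at least $\rho$. At level $1$ the pair $(k_1+1,k_1)$ is achievable:
request any unoccupied point of $P$. Here (a) is the usual bound for paging, and in (b) the
cost is zero.

\begin{lemma}\label{lem:lbstep}
Let $(N,\rho)$ be achievable at level $i-1$, and let $b=k_i$. If some $b$-critical family of $m$
sets of size $N$ has a union of size $N'$, then $(N',\,m\rho+(m-1)/b)$ is achievable at level
$i$.
\end{lemma}

\begin{proof}
Place the family $E_1,\dots,E_m$, with partners $B_1,\dots,B_m$, on $P$. The strategy works in
\emph{stages}. In each stage it picks a member $E_j$ that contains no online server of level
$i$, and runs the strategy of level $i-1$ on $E_j$. Suppose that $\sigma$ has $s$ stages, and
that the online cost below level $i$ in stage $t$ is $C_t$. Then $C\ge\sum_tC_t+(s-1)w_i$.

Let $D'=D+\sum_{h<i}k_hw_h$ and choose $w_i\ge D'/\eps$. Consider an offline solution that
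keeps level $i$ on $B_{j'}$ during a stage $t$ that uses $E_j$. If $j'\ne j$, it can serve the
stage for $\eps C_t+D'$, by (b) at level $i-1$. If $j'=j$, it needs at most $C_t/\rho$ more, by
(a). We call the terms $\eps C_t+D'$ \emph{errors}. They add up to at most $2\eps C+D'$.

For (b), let $q\in E_j$ and stay on $B_j$ throughout. Since $B_j+q$ meets every member, only
the errors are paid.

For (a), consider the task system with states $1,\dots,m$, in which a change of state costs
$bw_i$ and a stage that uses $E_j$ charges $C_t/\rho$ to state $j$ only. Let $F(j)$ be the least
cost of processing the stages so far and ending in state $j$, starting anywhere. Any two values
of $F$ differ by at most $bw_i$. With $j$ the index of the current stage, put
\[ \Psi=(\rho+1/b)\sum_{j'}F(j')-F(j)/b . \]
During stage $t$ only $F(j)$ rises, so $\Psi$ rises by at most $C_t$. A change of $j$ raises
$\Psi$ by at most $w_i$. Therefore $(m\rho+(m-1)/b)\min F\le\Psi\le C$. Finally,
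$\OPT_i(\sigma,\emptyset)$ is at most $\min F$ plus the errors.
\end{proof}

For $k_1=k_2=1$, Lemma~\ref{lem:lbstep} achieves $(4,3)$ at level $2$. We can do better.

\begin{lemma}\label{lem:lbtwo}
If $k_1=k_2=1$, then $(4,4)$ is achievable at level $2$.
\end{lemma}

\begin{proof}
Arrange $P$ in a four-cycle, and write $\bar x$ for the point opposite to $x$. Each stage runs
the strategy of level $1$ on an edge of the cycle. The task system now has the states $P$, with
switching cost $w_2$, and stage $t$ charges $C_t$ to the two points not on its edge. Define $F$
as before. Again $\OPT_2(\sigma,\emptyset)$ is at most $\min F$ plus the errors.

Let $x$ be the position of the online server $s_2$, or any point of $P$ if $s_2$ is outside $P$.
Choose a neighbour $x'$ of $x$ with $F(x')\ge F(\bar x')$, and use the edge
$\{\bar x,\bar x'\}$. In this stage $F(\bar x)$ and $F(\bar x')$ do not rise, and $F(x)$ rises by
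at most $C_t$. The value $F(x')$ rises by at most $w_2$, since it stays at most
$F(\bar x')+w_2$. Thus $4\min F\le\sum_tC_t+sw_2\le C+w_2$, which gives (a). For (b), keep $s_2$
at $\bar q$ and note that $\{q,\bar q\}$ meets every edge.
\end{proof}

\subsection{Proof of the lower bounds}

\paragraph{Theorem~\ref{thm:classes}.}
A family attaining $V(N_{i-1},k_i)$ has at least $N_i/N_{i-1}$ members. Lemma~\ref{lem:lbstep}
therefore gives $r(k_1,\dots,k_d)\ge k_1N_d/N_1\ge N_d/2$.

\paragraph{Theorem~\ref{thm:main}.}
Apply Lemma~\ref{lem:lbtwo}, and then Lemma~\ref{lem:lbstep} with mask families. We get
\begin{equation}\label{eq:lb}
 r_k+1\ge5\prod_{i=3}^kh_i\quad\text{whenever}\quad
 x_2=4,\quad 2\le h_i\le x_{i-1}+1,\quad x_i=h_i(x_{i-1}-h_i+2),
\end{equation}
with integers $h_i$. The choice $h_3=5$ gives $r_3\ge24$, and $(h_3,h_4)=(4,9)$ gives
$r_4\ge179$.

Now fix $j\ge2$ and let $k\to\infty$. Take $h_i=m_i$ for $i\le k-j$, so that $x_{k-j}=n_{k-j}$.
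Let $A_0=n_{k-j}/(1-2^{-j})$ and $A_{l+1}=A_l^2/4$. Take $h_{k-j+l+1}=\lfloor A_l/2\rfloor$ for
$0\le l\le j-2$, and $h_k=x_{k-1}$. By induction, $x_{k-j+l}\sim(1-2^{l-j})A_l$ for
$0\le l\le j-1$. So these choices are allowed, and for all $0\le l\le j-1$,
\[ h_{k-j+l+1}\sim A_l/2\sim(1-2^{-j})^{-2^l}\,m_{k-j+l+1}. \]
By \eqref{eq:lb}, $\liminf_k r_k/\Pi_k\ge(1-2^{-j})^{-(2^j-1)}$. The right side tends to $\ee$ as
$j\to\infty$. \qed

\section{Upper Bound for $d$ Different Weights}\label{sec:classes}

A \emph{procedure} of level $i$ is a deterministic online algorithm for the servers of levels
$1,\dots,i$. It can be started in any configuration, and its cost is bounded by a constant that
does not depend on the input. It may stop after a request. It then outputs a proof that the
sequence $\sigma$ it has served is expensive. Such a proof has a \emph{value} $\mu>0$, and
implies $\OPT_i(\sigma,\emptyset)\ge\mu$. If every completed run of a top-level procedure costs
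at most $K$ times its value, then repeating the procedure is $K$-competitive.

In this section the proof is a \emph{witness} $(\mu,W)$, where $W$ is a random set with finitely
many outcomes, $|W|\le N_i$, and
\[ \OPT_i(\sigma,S)\ge\mu\Pr[W\cap S=\emptyset]\quad\text{for all }S. \]
The randomness appears only in this description. We may delete from $W$ all points not
requested in $\sigma$. Witnesses for disjoint stretches of a sequence can be \emph{added}: sum
the values, and mix the random sets in proportion to their values.

To make a \emph{visit} of \emph{length} $x$ at a set $B$, a procedure of level $i$ moves level
$i$ to $B$. It then runs a procedure of level $i-1$ repeatedly on the requests outside $B$,
until the values sum to at least $xw_i$, and adds the outputs.

\begin{lemma}\label{lem:robust}
For all weights there is a procedure of level $i$ that outputs witnesses of value $\mu\le w_i$
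at cost at most $K_i\mu$, where $K_i=N_i\prod_{j=2}^iO(k_j^3\log N_{j-1})$.
\end{lemma}

\begin{proof}
At level $1$, serve the requests until $k_1+1$ distinct points have appeared. This takes at most
$k_1+1$ moves. These points form a witness of value $w_1$.

Let $i\ge2$, $a=N_{i-1}$ and $b=k_i$. We make visits of length $1$, each of cost at most
$(b+2K_{i-1})w_i$. Visit $v$, at the set $B_v$, gives a random set $W_v$ disjoint from $B_v$. A
\emph{sample} is the family obtained by drawing one set independently from each completed
visit. As long as some set of at most $b$ points covers a sample with probability at least
$1/2$, we visit such a set.

In any sample, Theorem~\ref{thm:skew} shows that at most $\binom{a+b}b$ indices $v$ have the
property that $B_v$ covers $W_1,\dots,W_{v-1}$. Taking expectations, at most $2\binom{a+b}b$
visits are completed.

When the visits end, draw $s$ independent samples one after another, and maintain a list of
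sets that starts with $\emptyset$. If a listed set $B$ is disjoint from a member $W$ of the
current sample, replace it by the sets $B+q$ with $q\in W$, or delete it if $|B|=b$. Every cover
of size at most $b$ of all the samples so far contains a listed set. Give $B$ the weight
$(2a)^{b-|B|}$. Each sample at least halves the weight due to $B$ with probability at least
$1/2$, so the expected total weight drops by a factor $3/4$. For some $s=O(b\log a)$ the final
list is thus empty with probability at least $1/2$.

In that event the sampled sets contain a $b$-critical family. Let $W$ be its union, so that
$|W|\le N_i$. If $S$ misses $W$ and $|B|\le b$, then some sampled set misses $S\cup B$. Hence a
solution that keeps level $i$ on $B$ pays at least
\[ w_i\sum_v\Pr[W_v\cap(S\cup B)=\emptyset]\ \ge\
   \frac{w_i}{2s}\Pr[W\cap S=\emptyset\mid\text{the list is empty}]. \]
A solution that moves level $i$ pays at least $w_i$. So we have a witness of value $w_i/(2s)$,
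and $K_i=O(b^2\log a)\binom{a+b}bK_{i-1}$ suffices. By Lemma~\ref{lem:V}(iii),
$\binom{a+b}b\le8bN_i/N_{i-1}$.
\end{proof}

Taking $i=d$ completes the proof of Theorem~\ref{thm:classes}.

\section{Upper Bound for Arbitrary Weights}\label{sec:ub}

Now level $i$ consists of the single server $s_i$. Lemma~\ref{lem:robust} gives
$K_i=2^{O(i^2)}n_i$. To reach $(\ee+o(1))\Pi_k$ we need a finer kind of proof. When we construct
a procedure of level $i$, we scale the weights so that $w_i=1$.

\subsection{Certificates}

\begin{definition}
A \emph{certificate} of level $i$ for $\sigma$ is a pair $(\mu,y)$, where $\mu>0$ and
$y\colon U\to[0,1]$ has finite support, such that $\OPT_i(\sigma,S)\ge\mu(1-y(S))$ for all $S$.
Here $y(S)=\sum_{q\in S}y(q)$. Its \emph{size} is $|y|=y(U)$ and its \emph{deficit} is
$n_i-|y|$. A procedure has \emph{type} $(\rho,\beta)$ if every completed run outputs a
certificate with $|y|\le n_i$ and costs at most
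\[ \mu\big(\rho+\beta(n_i-|y|)\big). \]
\end{definition}

A witness gives a certificate with $y(q)=\Pr[q\in W]$. As before, we set $y$ to zero at points
that are not requested. We add certificates by summing the values and averaging the vectors in
proportion. A visit at a point $p$ thus gives a vector $Y$ with $Y(p)=0$. Suppose that the visit
has length $x$, and that the lower procedure has type $(\rho,\beta)$ and values at most
$\eps x$. Then $|Y|\le n_{i-1}$, and apart from the move of $s_i$ the visit costs at most
\begin{equation}\label{eq:visit}
 (1+\eps)\,x\,\big(\rho+\beta(n_{i-1}-|Y|)\big).
\end{equation}

Given visits with vectors $Y_v$ and coefficients $\lambda_v\ge0$, write
\[ T=\sum_v\lambda_v,\qquad z=\sum_v\lambda_vY_v,\qquad
   \ell(p)=T-z(p)=\sum_v\lambda_v(1-Y_v(p)). \]
We call $\ell(p)$ the \emph{load} of $p$, and call $\lambda$ \emph{feasible} if every point has
load at least $1$.

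\begin{lemma}\label{lem:combine}
Let $\lambda$ be feasible and $0<L\le1$, and suppose that each visit $v$ has length at least
$L\lambda_v$. Then $(L,y)$ is a certificate of level $i$, where $y=\min(1,z)$ pointwise. Its size
is $|z|-\sum_q(z(q)-1)^+$.
\end{lemma}

\begin{proof}
Moving $s_i$ costs $1\ge L$. Keeping it at $p$ costs at least
$L\sum_v\lambda_v(1-Y_v(p)-Y_v(S))\ge L(1-z(S))$. If $y(S)<1$, then $y(S)=z(S)$. Otherwise there
is nothing to prove.
\end{proof}

The next lemma gives the exact bound of Lemma~\ref{lem:V}(i) for vectors that resemble a mask
family. We write $n=n_{i-1}$.

\begin{lemma}\label{lem:mask}
Let $M$ be a set of $m\le n-1$ points. For each $p\in M$, consider visits at $p$ of total length
$L\le1$, with average vector $Y_p$, where $|Y_p|\le n$. Put
$o(q)=\sum_{p\in M\setminus\{q\}}(1-Y_p(q))$. Suppose that $o(q)\le(n-m+1)/3$ for $q\in M$ and
$o(q)\ge3/2$ for $q\notin M$. Then there is a certificate of value $L$ and deficit at least
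$\frac23\sum_{p\in M}(n-|Y_p|)$.
\end{lemma}

\begin{proof}
Let $\lambda_p=1-o(p)/(n-m+1)\ge2/3$. Points outside $M$ have load at least $1$. For $p\in M$,
since $n-m+1\ge2$,
\[ 1\le\lambda_p+\tfrac23o(p)\le\ell(p)\le\lambda_p+o(p)=1+(n-m)(1-\lambda_p). \]
So Lemma~\ref{lem:combine} applies, and $z(M)\ge mT-m-(n-m)(m-T)$. Since
$|z|=Tn-\sum_p\lambda_p(n-|Y_p|)$, we get
\[ |y|\le m+|z|-z(M)\le m(n-m+2)-\sum_p\lambda_p(n-|Y_p|). \]
It remains to note that $m(n-m+2)\le n_i$.
\end{proof}

\subsection{The bottom levels}

\begin{lemma}\label{lem:bottom}
For every $i\ge2$ and $\eps>0$ there are constants $\Lambda,\beta,R$ with the following
property. If $w_j\ge\Lambda w_{j-1}$ for $2\le j\le i$, then there is a procedure of level $i$
and type $(\Pi_i-1+\eps,\beta)$ whose cost is at most $Rw_i$ and whose values lie in
$[w_i/R,Rw_i]$.
\end{lemma}

We prove this by induction on $i$. The base case needs a fact about graphs. Call a graph
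\emph{rich} if it has no vertex cover of size one. We use two kinds of \emph{modes}. A graph
fits the \emph{star mode} $\{a,c\}$ if $\{a,c\}$ is a vertex cover and $a,c$ have no common
neighbour. It fits the \emph{cycle mode} $Z$, where $Z$ is a four-cycle on $U$, if it is a
subgraph of $Z$. If a graph fits a mode, so do its subgraphs.

\begin{lemma}\label{lem:graph}
A rich graph $G$ fits at most six modes. If it fits none, there is a vector $y_G$ of size at most
$7/2$ such that $y_G(S)\ge1$ whenever $S+p$ is a vertex cover for some $p$.
\end{lemma}

\begin{proof}
A rich graph that fits a mode has no triangle, so it has two disjoint edges. These two edges fit
only four star modes and two cycle modes.

Now suppose that $G$ fits no mode. If $G$ has a triangle, let $y_G=1$ on its vertices. If $G$ has
no cover of size two, it has a $2$-critical subgraph on at most six vertices, by
Lemma~\ref{lem:V}(ii). Let $y_G=1/2$ on them.

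Otherwise $G$ is triangle-free and has a cover $\{a,c\}$, with a common neighbour $b$. If $b$ were
the only neighbour of $a$, then $G$ would fit the star mode $\{b,c\}$. So $a$, and likewise $c$,
has another neighbour. As $G$ is not contained in a four-cycle, these two neighbours can be
chosen distinct. This gives a path $x,a,b,c,x'$. Let $y_G$ be $1$ on $a,c$ and $1/2$ on $x,b,x'$.
If $S+p$ covers the path and $a,c\notin S$, then $S$ contains two of $x,b,x'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bottom} for $i=2$]
Let $\omega=w_1$ be small. While $s_2$ stays at a point, $s_1$ follows the requests to all other
points. Any two consecutive distinct requests among these form a \emph{pair}, which has weight
$\omega$. During one stay, $s_1$ pays at most the weight of the pairs plus $\omega$. An offline
solution that has $s_2$ at $p$ throughout a pair disjoint from $S+p$ must move $s_1$ between the
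two requests of the pair. Different pairs need different moves. In this proof a visit lasts
until its pairs weigh at least $1$, and its \emph{random pair} is a uniform choice among them.

\emph{Choosing the modes.} Visit any point. Then visit each of the at most eight points that lie
in the random pair of the first visit with probability at least $1/4$. Let $G_0$ consist of two
random pairs from the first visit and one from each other visit, all independent. A point that
covers $G_0$ is none of these frequent points, and lies in both pairs from the first visit. So
$G_0$ is rich with probability at least $1-2\cdot\frac14=\frac12$.

The \emph{score} of a mode is the probability that $G_0$ is rich and fits it. The scores sum to
at most $6$. Call a mode \emph{likely} if its score is at least $1/48$. There are $O(1)$ likely
modes. Let $G_0'$ be an independent copy of $G_0$. The squares of the scores of the other modes
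sum to at most $1/8$. So with probability at least $\frac14-\frac18$, the graph $G_0\cup G_0'$ is
rich and fits no mode except possibly likely ones.

We run the likely modes in turn, each until it \emph{fails}. A running mode earns certificates of
size at most $4$. A failure gives \emph{evidence}: one or two random pairs that never fit the
mode.

\emph{Star mode $\{a,c\}$.} In each block, visit both $a$ and $c$, starting at the position of
$s_2$ if possible. Every block but the first costs at most $3+4\omega\le16/5$. If the two random
pairs are disjoint with probability at least $4/5$, then their union, conditioned on this event,
is a witness of value $4/5$. Otherwise the mode fails, and the evidence is the two pairs
conditioned on meeting. They do not fit the mode, because one misses $a$ and the other misses
$c$.

\emph{Cycle mode $Z$.} Call a pair \emph{proper} if it is an edge of $Z$. The mode fails when the
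improper pairs weigh at least $1$, and the evidence is a uniformly chosen improper pair. Let $T$
be the weight of the proper pairs. For a vertex $x$ of $Z$, let $g(x)$ be the weight of the
proper pairs containing $x$ minus the weight of those containing the opposite vertex. Start with
$s_2$ on $Z$. When $s_2$ is at $x$, let $x'$ be a neighbour of $x$ with $g(x')\ge0$. Move to $x'$
whenever $g(x')-g(x)\ge1-3\omega$, and repeat this test after the move.

While $s_2$ is at $x$, a proper pair lowers $g(x)$ by $\omega$ and changes $|g(x')|$ by at most
$\omega$. So $|g(x')|+g(x)$ does not increase, and $|g(x')|-g(x)$ increases to at most
$1-\omega$. The larger of these two numbers is $|g(x)|+|g(x')|$, which does not depend on $x$.
Hence $|g|\le1-\omega$ at all times. Each move raises the value of $g$ at the position of $s_2$
by at least $1-3\omega$, so there are at most $(T+1)/(1-3\omega)$ moves. The cost of the mode is
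therefore $(2+O(\omega))T+O(1)$.

Since $|g|\le1-\omega$, in any run of consecutive proper pairs of total weight $T'$, those that
miss a given point weigh at least $T'/2-(1-\omega)$. So if $S$ misses $Z$, an offline solution
that moves $s_2$ exactly $j$ times pays at least
\[ j+(T-j\omega)/2-(j+1)(1-\omega)\ \ge\ T/2-1 . \]
Thus the vertex set of $Z$ is a witness of value $T/2-1$, once this is positive.

\emph{Stopping.} Stop when the earned value $\mu$ reaches a large constant $R_0$, and output the
sum of the earned certificates. The cost is at most $(4+O(\omega))\mu+O(1)\le(4+\eps)\mu$.

If all likely modes fail before that, let $G$ be $G_0\cup G_0'$ together with all the evidence.
With probability at least $1/8$, the graph $G$ is rich and fits no mode. Let $y$ be the
expectation of $y_G$ given this event. The graph $G$ consists of $O(1)$ random pairs, and each of
them picks a given pair of the input with probability $O(\omega)$. So a solution that keeps $s_2$
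at $p$ pays at least
\[ \Omega(1)\cdot\Pr[S+p\text{ does not cover }G]\ \ge\ \Omega(1)\cdot(1-y(S)). \]
We output this certificate, which has value $\Omega(1)$ and deficit at least $1/2$. The cost is
$O(R_0)$, so $\beta=O(R_0)$ suffices.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bottom} for $i\ge3$]
Let $n=n_{i-1}\ge4$ and $f(m)=m(n-m+2)$. Call an integer $m$ \emph{optimal} if $f(m)=n_i$. There
are at most two optimal integers, and they satisfy $3\le m\le m_i\le n-1$. Also $n_i\ge2n+1$. Fix
$\eta>0$ small in terms of $n$. In this proof, constants in $O(\cdot)$ depend only on $n$. Take a
procedure of level $i-1$ and type $(\rho,\beta)$, with $\rho$ close to $\Pi_{i-1}-1$. All visits
have length $1$. By taking $\Lambda$ large we make the factor in \eqref{eq:visit} as close to $1$
as we wish; call it $1+\eps'$.

\emph{Exploration.} Visit any point, obtaining $Y_0$. Then visit each $q$ with $Y_0(q)>\eta$. Now
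every point $q$ has a visit with $Y(q)\le\eta$. So some feasible $\lambda$ has
$T\le T_0:=2(1+n/\eta)$.

After the exploration, and after each block defined below, we test all visits made so far. If
some feasible $\lambda$ with $T\le T_0$ has $|\min(1,z)|\le n_i-\eta$, we \emph{escape}: we stop
and output the certificate of Lemma~\ref{lem:combine} with $L=1/T_0$.

\emph{Structure when we do not escape.} Let $\lambda$ be feasible with $T$ minimal. This is a
linear program with finitely many distinct constraints. An optimal dual solution is a finitely
supported vector $u\ge0$ with $|u|=T$ and
\begin{equation}\label{eq:dual}
 \sum_qu(q)(1-Y_v(q))\le1\quad\text{for every visit }v.
\end{equation}
In particular $u\le1/(1-\eta)$. Let $M$ be the support of $u$ and $m=|M|$, so that
$m\ge(1-\eta)T$. The points of $M$ have load exactly $1$. With
$E=\sum_{q\notin M}(z(q)-1)^+$ we get
\[ 2n<n_i-\eta<|\min(1,z)|\le Tn-m(T-2)-E=f(m)+(T-m)(n-m)-E . \]
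As $|z|\le Tn$, we have $T>2$. Then $m<n$, since otherwise $Tn-m(T-2)\le2n$. Hence
$T\le m+O(\eta)$. The display now shows that $m$ is optimal, that $T=m\pm O(\eta)$, and that
$E=O(\eta)$. It follows that $u=1\pm O(\eta)$ on $M$. We conclude:
\begin{enumerate}[(1)]
\item every visit so far has $\sum_{q\in M}(1-Y_v(q))\le1+O(\eta)$;
\item every $q\notin M$ has load at least $T-1-E\ge2-O(\eta)$ under $\lambda$.
\end{enumerate}

\emph{Blocks.} In a block we visit each point of $M$ once, starting at the position of $s_i$ if it
lies in $M$. If we do not escape after the block, we solve the program again and obtain
$T',u',M'$. Since $T'\le T$, we have $|M'|\le|M|$. Suppose that $|M'|=|M|$. By \eqref{eq:dual}, the
loads $\ell$ under the old $\lambda$ satisfy
\[ \sum_qu'(q)(\ell(q)-1)\le T-T'=O(\eta). \]
So $\ell=1+O(\eta)$ on $M'$, and (2) gives $M'=M$. Hence $M$ changes at most once. Call a block
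\emph{good} if $M'=M$.

We claim that Lemma~\ref{lem:mask} applies to a good block. By (1) and $Y_p(p)=0$, we have
$o(q)=O(\eta)$ for $q\in M$. Suppose that $o(q)<3/2$ for some $q\notin M$. Move the coefficients
linearly from the indicator vector of the block to the old $\lambda$. Throughout, the total is
$m\pm O(\eta)$ and the loads on $M$ lie in $[1,1+O(\eta)]$. By (2), at some moment the least load
outside $M$ equals $3/2$. These coefficients are feasible, and some $q\notin M$ has
$z(q)\ge3/2-O(\eta)$. So $|\min(1,z)|\le f(m)-1/2+O(\eta)$, and we would have escaped. This
proves the claim.

A good block thus earns a certificate of value $1$, with some deficit $\Delta\ge0$. Apart from two
exceptional blocks, each block moves $s_i$ only $m-1$ times. By \eqref{eq:visit} and
Lemma~\ref{lem:mask}, such a good block costs at most
\[ (1+\eps')\big(m_i(\rho+1)-1\big)+2\beta\Delta . \]
We stop after $R_0$ good blocks and output the sum of their certificates. The exploration, the
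block in which $M$ changes, and the two extra moves have a cost independent of $R_0$. As
$m_i\Pi_{i-1}=\Pi_i$, we get the required bound when $R_0$ is large. If we escape, the cost is
bounded, the value is $1/T_0$ and the deficit is at least $\eta$. A large enough new $\beta$
covers this case too.
\end{proof}

We have no control over $\beta$ in Lemma~\ref{lem:bottom}, so we also need a bound that does not
involve it.

\begin{lemma}\label{lem:wrap}
In Lemma~\ref{lem:bottom} with $\eps=1$, we can also ensure that every completed run costs at most
$2^{O(i^2)}\Pi_i$ times its value. The constant in the exponent is absolute.
\end{lemma}

\begin{proof}
Let $K=\max(K_i,\Pi_i)$, with $K_i$ from Lemma~\ref{lem:robust}. Run the procedure of
Lemma~\ref{lem:bottom} once, with cost $C$ and value $\mu$. If $C\le2K\mu$, stop. Otherwise the
deficit is at least $K/\beta$. Then repeat the procedure of Lemma~\ref{lem:robust} until it has
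earned value at least $C/K$, and add all the certificates. The total cost is at most $2K$ times
the total value, and is at most $2R+K$. The product of value and deficit is at least
$K/(R\beta)$. So the type is preserved after increasing $\beta$ and $R$.
\end{proof}

\subsection{The middle and top levels}

In this subsection all constants are absolute. Let $n$ be a large number such that the procedure
of level $i-1$ only outputs certificates of size at most $n$. Put $J=\lceil n^{1/10}\rceil$ and
$\delta=1/J$, and assume that its values are at most $\delta^2w_i$.

\paragraph{The round algorithm.}
There are $J$ rounds. All visits have length $\delta$ and coefficient $\lambda_v=\delta$, and loads
refer to the visits made so far. In each round, as long as some point has load less than $2$ and
has not been visited in this round, we visit such a point. Let $M_j$ be the set visited in round
$j$, and $h_j=|M_j|$.

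\begin{lemma}\label{lem:rounds}
We have $M_1\supseteq\dots\supseteq M_J$ and $h_1\le3n$. At the end $\lambda$ is feasible, and
$y=\min(1,z)$ satisfies
\[ |y|\le\delta\sum_v|Y_v|-\delta\sum_jh_j^2+10\delta n^2 . \]
\end{lemma}

\begin{proof}
Loads only increase, so the sets are nested. After $4J$ visits, a point of load less than $2$ has
$z>2$, and there are at most $2n$ such points. So $h_1\le4J+2n\le3n$. At the end, each point has
load at least $2$ or was visited $J$ times. Hence $\lambda$ is feasible.

If $p$ is last visited in round $j$, then $z(p)\ge\delta(h_1+\dots+h_{j-1})-2$. Summing over
$p\in M_1$ gives
\[ \sum_q(z(q)-1)^+\ \ge\ \delta\sum_{j<J}h_jh_{j+1}-3h_1\ \ge\
   \delta\sum_jh_j^2-9\delta n^2-9n . \]
Since $9n\le\delta n^2$, the bound follows from Lemma~\ref{lem:combine}.
\end{proof}

\begin{lemma}[Top levels]\label{lem:top}
Let $A$ be large and $\beta\ge1$. Suppose that every completed run at level $i-1$ costs at most
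$\beta\mu(A-|y|)$. Then the round algorithm with $n=A$ has the same property at level $i$, with
$\mu=w_i$,
\[ \beta'=(1+\delta)\beta\qquad\text{and}\qquad A'=(1/4+11\delta)A^2 . \]
\end{lemma}

\begin{proof}
Costs are nonnegative, so sizes at level $i-1$ are at most $A$. The moves of $s_i$ cost at most
$3AJ\le\delta A^2$. By Lemma~\ref{lem:rounds}, the other servers pay at most
\[ \beta'\delta\sum_v(A-|Y_v|)\ \le\
   \beta'\Big(\delta\sum_jh_j(A-h_j)+10\delta A^2-|y|\Big). \]
Now use $h_j(A-h_j)\le A^2/4$.
\end{proof}

\begin{lemma}[Middle levels]\label{lem:middle}
Let $n=n_{i-1}$ be large, and let $n^{-1/40}\le t\le t_0$ for a small absolute constant $t_0$.
Suppose that the procedure of level $i-1$ has type $(\rho,\beta)$ and costs at most $K$ times its
value, where $K\ge\rho\ge n$. Then there is a procedure of level $i$, with values at most $w_i$,
that has type
\[ \big(m_i\rho+O(tnK),\ \ 2\beta+O(K/(t^3n))\big) \]
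and costs $O(nK)$ times its value.
\end{lemma}

\begin{proof}
Run the round algorithm, at cost $O(nK)$. If $|y|\le n_i-t^3n^2$, output $(1,y)$. The deficit then
pays for the whole cost.

Otherwise $|y|>(1/4-t^3)n^2$. As $|Y_v|\le n$ and $10\delta\le t^3$, Lemma~\ref{lem:rounds} gives
\[ \delta\sum_j(h_j-n/2)^2\le2t^3n^2 . \]
So $T=\delta\sum_jh_j\le(1/2+t)n$, and at most $2tJ$ rounds have $h_j<(1/2-t)n$. Let $j$ be the
last round with $h_j\ge(1/2-t)n$, and put $L=(j-1)\delta\ge1-3t$. For $p\in M_j$, let $Y_p$ be the
average vector of the first $j-1$ visits at $p$. Define
\[ \ell_0(q)=\sum_{p\in M_j}(1-Y_p(q)),\qquad B=\{q\notin M_j:\ell_0(q)<3/2\}. \]
A point $q\in M_j$ had load less than $2$ after round $j-1$, so $\ell_0(q)\le2/L\le3$. Hence every
$q\in M_j\cup B$ has $z(q)-1\ge L(h_j-3)-1\ge(1/2-O(t))n$. On the other hand,
\[ \sum_q(z(q)-1)^+=|z|-|y|\le Tn-(1/4-t^3)n^2\le(1/4+2t)n^2 . \]
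It follows that $M=M_j\cup B$ has size $m\le(1/2+O(t))n$, and that $|B|=O(tn)$.

Make one more visit of length $L$ at each point of $B$. Then Lemma~\ref{lem:mask} applies to $M$:
we have $o(q)\le3+|B|\le(n-m+1)/3$ on $M$, and $o(q)\ge\ell_0(q)\ge3/2$ elsewhere. We output its
certificate, which has value $L$ and some deficit $\Delta$.

By \eqref{eq:visit}, the visits used in the certificate cost at most
$L((1+\delta)m\rho+2\beta\Delta)$, and $(1+\delta)m\le m_i+O(tn)$. The unused visits have total
length $T-Lh_j=O(tn)$, so they cost $O(tnK)$. The moves of $s_i$ cost $O(nJ)$, which is also
$O(tnK)$. This gives the stated type. The total cost is $O(nK)$ and $L\ge1/2$.
\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{thm:main}}

Fix a large $i_0$ and let $k\to\infty$. Take the constants $\Lambda,\beta,R$ of
Lemma~\ref{lem:wrap} for level $i_0$, and assume $\Lambda\ge R$. Call the weights \emph{separated}
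if
\[ w_i\ge\Lambda\,n_{i-1}^{1/4}\,w_{i-1}\qquad\text{for all }2\le i\le k . \]
This ensures the assumption on the values in the previous subsection, whenever
$n\le3n_{i-1}$.

\paragraph{Separated weights.}
At level $i_0$ we have type $(\Pi_{i_0},\beta)$. Let $i_1=\lceil k^{1/4}\rceil$. For
$i_0<i\le i_1$, apply Lemma~\ref{lem:middle} with $t=2^{-i^3}$. The quotient $K/\rho$ starts at
$2^{O(i_0^2)}$ and grows by at most a constant factor per level, so it is $2^{O(i^2)}$ at level
$i$. For large $i_0$ we can therefore take
\[ \rho_i=(1+2^{-i})\,m_i\rho_{i-1},\qquad\beta_i=2\beta_{i-1}+2^{O(i^3)} . \]
At level $i_1$ we obtain $\rho=(1+O(2^{-i_0}))\Pi_{i_1}$ and $\beta_{i_1}=2^{o(k)}$.

Put $n=n_{i_1}$, $j=k-i_1$ and $\beta^*=2^j\rho/n$. For large $k$ we have
$\beta^*\ge2^j\ge\beta_{i_1}$. Deficits are nonnegative, so the procedure also has type
$(\rho,\beta^*)$. That is, it costs at most $\beta^*\mu(A-|y|)$ with $A=(1+2^{-j})n$.

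Now apply Lemma~\ref{lem:top} at the remaining $j$ levels. Each time $\delta\le n^{-1/10}$, and
$2^kn^{-1/10}\to0$ because $n$ is doubly exponential in $k^{1/4}$. After $l\le j$ steps the
parameters are thus
\[ (1+o(1))\beta^*\qquad\text{and}\qquad
   (4+o(1))(A/4)^{2^l}\le(4\ee+o(1))(n/4)^{2^l}. \]
The second is at most $3n_{i_1+l}$, as required for separation. At level $k$ we discard the term
$-|y|$, and get a competitive ratio of at most
\[ (4\ee+o(1))\,\beta^*(n/4)^{2^j}=(\ee+o(1))\,\rho\,2^j(n/4)^{2^j-1}. \]
Since $m_{i_1+l+1}\ge2(n/4)^{2^l}$, we have $\Pi_k\ge\Pi_{i_1}2^j(n/4)^{2^j-1}$. So the ratio is at
most $(\ee+O(2^{-i_0})+o(1))\Pi_k$.

\paragraph{Other weights.}
Suppose that separation fails at $i$. Raise $w_{i-1}$ to $w_i$, which changes all costs by a
factor at most $\Lambda n_{i-1}^{1/4}$. Treat $s_{i-1}$ and $s_i$ as one class. By
Theorem~\ref{thm:classes}, the ratio for the original weights is at most
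\[ \Lambda\,n_{i-1}^{1/4}\,2^{O(k^2)}\,\tilde n_k,\qquad\text{where }
   \tilde n_i=V(n_{i-2},2)\text{ and }\tilde n_l=V(\tilde n_{l-1},1)\text{ for }l>i . \]
By Lemma~\ref{lem:V}(i), as long as $\tilde n_{l-1}\ge4$,
\[ \frac{\tilde n_l+3}4\le\Big(\frac{\tilde n_{l-1}+3}4\Big)^2,\qquad\text{while}\qquad
   \frac{n_l+2}4\ge\Big(\frac{n_{l-1}+2}4\Big)^2 . \]
So for $i\ge3$ we get $\tilde n_k=O(n_k^{\theta_i})$, where
$\theta_i=\log\frac{\tilde n_i+3}4\big/\log\frac{n_i+2}4$.

For $i=3,4,5$, Lemma~\ref{lem:V}(ii) gives $\tilde n_i\le6,26,216$, against $n_i=9,30,256$. For
$i\ge6$ it gives $\tilde n_i\le n_{i-2}^3/3$, against $n_i\ge n_{i-2}^4/64$ with $n_{i-2}\ge30$.
Hence every $\theta_i$ is less than $1$, and $\theta_i\le4/5$ for large $i$. If $i=2$, then
$\tilde n_2=3$ and $\tilde n_3=6$, so the bound for $i=3$ applies.

The factor $n_{i-1}^{1/4}$ is $O(1)$ for bounded $i$, and is always $O(n_k^{1/8})$. Therefore the
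ratio is at most $\Lambda\,2^{O(k^2)}n_k^{1-\kappa}=o(\Pi_k)$, with an absolute $\kappa>0$ and
uniformly in $i$.

\medskip
The two cases give $\limsup_k r_k/\Pi_k\le\ee+O(2^{-i_0})$. Letting $i_0\to\infty$ completes the
proof. \qed

\section{Concluding Remarks}\label{sec:conc}

Theorem~\ref{thm:main} is asymptotic. It does not give the exact value of $r_k$ for any $k\ge3$,
and we do not know whether $r_3=24$. For weight classes, the gap of $(k\log N_d)^{O(d)}$ in
Theorem~\ref{thm:classes} remains.

Our algorithms are tailored to the problem, and we have made no attempt to make them efficient.
It would be interesting to know how close the generalized Work Function Algorithm, analysed in
\cite{BEK17}, comes to the optimal ratio.

\end{document}
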